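\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rk}{\mathrm k}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathrm B}
\newcommand{\D}{\mathrm D^{\varsigma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rank one and the Gelfand--Kazhdan criterion]{A rank-one proof of the vector-valued Gelfand--Kazhdan criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Sun and Weng extended the Gelfand--Kazhdan criterion from characters of a subgroup to representations of arbitrary dimension. We give a simpler proof of their theorem in its full generality. Evaluating the symmetry hypothesis on the translates of one density that acts with rank one gives an identity, and this identity shows that a period is determined by its value at a single point. We also shorten their application to the local Asai Rankin--Selberg periods, where a change of variables replaces Harish-Chandra descent.
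\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question about a period of an irreducible representation is whether it is unique up to a scalar.

Throughout, $G$ is a real reductive group, or a totally disconnected locally compact Hausdorff group with a countable base. Representations are continuous, and their spaces are complex, Hausdorff, locally convex and quasi-complete. For a real reductive group, an admissible smooth representation is a Casselman--Wallach representation (see \cite{Ca} and \cite[Chapter 11]{Wa}). For a totally disconnected group, admissible smooth representations carry the finest locally convex topology. The contragredient of $\pi$ is written $\pi^\vee$.

Let $H\to G$ be an injective continuous homomorphism of topological groups, and let $\omega$ be a representation of $H$. The $\omega$-periods of a representation $\pi$ of $G$ are the separately continuous $H$-invariant bilinear forms on $\pi\times\omega$. They form a vector space $\B_H(\pi\times\omega,\C)$. If its dimension is at most one whenever $\pi$ is irreducible, admissible and smooth, then $(G,\omega)$ is called a Gelfand pair.

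For a character $\omega$, the method of Gelfand and Kazhdan \cite{GK} derives this property from a symmetry of generalized functions on $G$; see also \cite{Sh, Pr, AGS, SZ1}. The relative Langlands program \cite{BZSV} calls for infinite-dimensional $\omega$ as well, and Chen, Sun and Weng \cite{CSW} found a criterion that allows them. The purpose of this note is to simplify its proof. All the statements in this section are due to them.

Write $\D(G)$ for the convolution algebra of Schwartz densities on $G$. In the real case this is the Fr\'echet space of smooth densities that decrease rapidly together with all their derivatives (see \cite[Section 1]{SZ1}). In the totally disconnected case it is the space of locally constant compactly supported densities, with the finest locally convex topology. For $g\in G$ and $\eta\in\D(G)$, let $g\eta$, $\eta g$ and $\eta^\vee$ be the push-forwards of $\eta$ under $x\mapsto gx$, $x\mapsto xg$ and $x\mapsto x^{-1}$. The push-forward under an anti-automorphism $\sigma$ is written $\sigma(\eta)$.

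For $i=1,2$, let $H_i\to G$ be an injective continuous homomorphism of topological groups, and let $\omega_i$ be a representation of $H_i$. By an \emph{invariant form} we mean a separately continuous trilinear form $c$ on $\D(G)\times\omega_1\times\omega_2$ such that
\[
c(h_1\eta h_2^{-1},\,h_1.v_1,\,h_2.v_2)=c(\eta,v_1,v_2),\qquad h_1\in H_1,\ h_2\in H_2.
\]
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{CSW}}]\label{main}
Let $\sigma$ be a topological anti-automorphism of $G$, and let $\sigma_1:\omega_1\to\omega_2$ and $\sigma_2:\omega_2\to\omega_1$ be isomorphisms of topological vector spaces. Assume that every invariant form $c$ satisfies
\begin{equation}\label{sym}
c(\eta,v_1,v_2)=c(\sigma(\eta),\sigma_2(v_2),\sigma_1(v_1))
\end{equation}
for all $\eta\in\D(G)$, $v_1\in\omega_1$ and $v_2\in\omega_2$. If $\pi$ is an irreducible admissible smooth representation of $G$, then
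\[
\dim\B_{H_1}(\pi\times\omega_1,\C)\cdot\dim\B_{H_2}(\pi^\vee\times\omega_2,\C)\leq 1.
\]
\end{thm}

The usual proof for characters shows that two periods have the same annihilator in $\D(G)$, obtains two embeddings of a quotient of $\D(G)$ into $\pi$, and compares them by a form of Schur's lemma (see \cite[Theorem 2.3.2]{AGS} and \cite[Section 4]{SZ1}). In \cite{CSW} this is done for each vector of $\omega_2$ separately. The comparison there rests on the algebraic irreducibility of $\pi$ over $\D(G)$, the open mapping theorem and Schur's lemma. A lemma on the zeros of bilinear forms then shows that the resulting scalars do not depend on the vector.

The proof below uses none of these four results and constructs no intertwining operator. We take a density that acts on $\pi$ with rank one, and evaluate \eqref{sym} on its translates. The outcome is the identity \eqref{key}, from which one reads off that evaluation at one point of $\pi^\vee\times\omega_2$ is injective on $\B_{H_2}(\pi^\vee\times\omega_2,\C)$.

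The ingredients have the following sources. Generalized matrix coefficients, which the earlier proofs need as well, are taken from \cite{Sh} and \cite[Section 3]{SZ1}. Testing the symmetry on translates of a density follows \cite[Lemma 4.1]{SZ1}. The density of rank one is found by the minimal rank argument familiar from proofs of Burnside's theorem on matrix algebras (see \cite{HR, LR}). Our contribution is to use such a density in the criterion.

A topological automorphism $\sigma'$ of $G$ is a \emph{Chevalley automorphism} if $\pi\cong\pi^\vee\circ\sigma'$ for every irreducible admissible smooth representation $\pi$. Suppose that such a $\sigma'$ carries $H_1$ onto $H_2$, and that $\omega_1\cong\omega_2\circ\sigma'$. The two isomorphisms identify $\B_{H_1}(\pi\times\omega_1,\C)$ with $\B_{H_2}(\pi^\vee\times\omega_2,\C)$, so Theorem \ref{main} gives the vector-valued Gelfand--Kazhdan criterion.

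\begin{thm}[{\cite[Theorem 1.3]{CSW}}]\label{crit}
In the situation of Theorem \ref{main}, assume that $\sigma'(H_1)=H_2$ and $\omega_1\cong\omega_2\circ\sigma'$ for some Chevalley automorphism $\sigma'$. Then $(G,\omega_i)$ is a Gelfand pair for $i=1,2$.
\end{thm}

The application given in \cite{CSW} is the uniqueness of the local Asai Rankin--Selberg periods.

\begin{thm}[{\cite[Theorem 1.4]{CSW}}]\label{asai}
Let $\rk$ be a local field of characteristic zero, $\rk'$ a quadratic field extension of it, and $n\geq1$. Let $\GL_n(\rk)$ act by right translations on the space $\mathrm C^\varsigma(\rk^{1\times n})$ of Schwartz functions on row vectors. Then $(\GL_n(\rk'),\mathrm C^\varsigma(\rk^{1\times n}))$ is a Gelfand pair.
\end{thm}

\begin{rem}
As in \cite{CSW}, we deduce Theorem \ref{asai} from the criterion and a deep theorem of \cite{AGRS, AG, SZ2} on invariant generalized functions, which we do not reprove. What becomes simpler is the deduction, which needs no Harish-Chandra descent and no computation of stabilizers or normal spaces. The deep theorem plays no role in the proof of Theorem \ref{main}.
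\end{rem}

The same density of rank one also gives the disjointness statement of \cite{CSW}.

\begin{prp}[{\cite[Proposition 1.6]{CSW}}]\label{disj}
Assume that zero is the only invariant form. If $\pi$ is an irreducible admissible smooth representation of $G$, then $\B_{H_1}(\pi\times\omega_1,\C)=0$ or $\B_{H_2}(\pi^\vee\times\omega_2,\C)=0$.
\end{prp}

\section{Proof of Theorem \ref{main} and Proposition \ref{disj}}

In this section we fix an irreducible admissible smooth representation $\pi$ of $G$, and put
\[
\B_1:=\B_{H_1}(\pi\times\omega_1,\C),\qquad \B_2:=\B_{H_2}(\pi^\vee\times\omega_2,\C).
\]
Irreducibility is used only in the following form: the $G$-translates of a nonzero vector of $\pi$, or of $\pi^\vee$, span a dense subspace. The algebra $\D(G)$ acts on $\pi$ and $\pi^\vee$ by continuous operators, and the pairing satisfies $\la\eta.u,u'\ra=\la u,\eta^\vee.u'\ra$.

We first recall generalized matrix coefficients. The next lemma is standard (see \cite[Section 3]{SZ1}), and its proof is included for completeness.

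\begin{lem}\label{coef}
Let $\phi_1$ and $\phi_2$ be continuous linear functionals on $\pi$ and $\pi^\vee$, respectively. For $\eta\in\D(G)$ there are unique vectors $\eta.\phi_2\in\pi$ and $\eta^\vee.\phi_1\in\pi^\vee$ such that
\[
\la\eta.\phi_2,u'\ra=\phi_2(\eta^\vee.u'),\qquad \la u,\eta^\vee.\phi_1\ra=\phi_1(\eta.u)
\]
for all $u\in\pi$ and $u'\in\pi^\vee$. Moreover, $\phi_1(\eta.\phi_2)=\phi_2(\eta^\vee.\phi_1)$, and this number depends continuously on $\eta$.
\end{lem}

\begin{proof}
Uniqueness holds because the pairing is nondegenerate.

If $G$ is totally disconnected, then $\eta$ is bi-invariant under a compact open subgroup. Averaging $\phi_2$ and $\phi_1$ over this subgroup gives vectors $a\in(\pi^\vee)^\vee=\pi$ and $b\in\pi^\vee$. The required vectors are $\eta.a$ and $\eta^\vee.b$, both numbers equal $\la\eta.a,b\ra$, and continuity is automatic.

Let $G$ be real reductive. By the Casselman--Wallach theorem, $\pi$ and $\pi^\vee$ are the spaces of smooth vectors of a Hilbert representation $E$ and of its dual $E'$ (see \cite[Chapter 11]{Wa} and \cite[Sections 1 and 3]{SZ1}). View the complexified enveloping algebra $\mathrm U$ as the algebra of distributions on $G$ supported at the identity. For $a$ in $E$ or $E'$, the integral $\eta.a$ is a smooth vector that depends continuously on $\eta$, and $X.(\eta.a)=(X*\eta).a$ for $X\in\mathrm U$ (see \cite[Lemmas 3.1--3.3]{SZ1}). The topology on smooth vectors is defined by the seminorms $u\mapsto\|X.u\|$. By the Hahn--Banach theorem, $\phi_1$ and $\phi_2$ are therefore finite sums of functionals of the respective forms
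\[
u\mapsto\la X.u,b\ra,\qquad u'\mapsto\la a,Y^\vee.u'\ra\qquad(X,Y\in\mathrm U,\ a\in E,\ b\in E').
\]
By linearity we may assume that each sum has one term. The required vectors are then $(\eta*Y).a$ and $(X*\eta)^\vee.b$. Both numbers equal $\la(X*\eta*Y).a,b\ra$, which is continuous in $\eta$.
\end{proof}

The defining formulas show that for $g\in G$,
\begin{equation}\label{trans}
(g\eta).\phi_2=g.(\eta.\phi_2),\qquad(\eta g)^\vee.\phi_1=g^{-1}.(\eta^\vee.\phi_1).
\end{equation}
For $\lambda\in\B_1$ and $\mu\in\B_2$, write $\lambda_{v_1}:=\lambda(\,\cdot\,,v_1)$ and $\mu_{v_2}:=\mu(\,\cdot\,,v_2)$, and set
\begin{equation}\label{form}
c_{\lambda,\mu}(\eta,v_1,v_2):=\lambda(\eta.\mu_{v_2},v_1)=\mu(\eta^\vee.\lambda_{v_1},v_2).
\end{equation}
By Lemma \ref{coef}, the two expressions agree and are continuous in $\eta$. The first is continuous in $v_1$ and, by \eqref{trans}, invariant under $H_1$. The second is likewise continuous in $v_2$ and invariant under $H_2$. Hence $c_{\lambda,\mu}$ is an invariant form.

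\begin{lem}\label{rank}
There are $\eta_0\in\D(G)$ and nonzero vectors $e\in\pi$, $e'\in\pi^\vee$ such that $\eta_0.u=\la u,e'\ra\,e$ for all $u\in\pi$.
\end{lem}

\begin{proof}
By admissibility, $\pi$ has a nonzero finite-dimensional isotypic component for some compact subgroup. Convolving the projector onto it with a suitable member of an approximate identity, we get an element of $\D(G)$ that acts with finite positive rank. Choose $\eta_0$ so that its operator $T$ on $\pi$ has the least positive rank, and let $e$ be a nonzero vector of $T(\pi)$.

For $g\in G$, the operator $Tg$ preserves $T(\pi)$, and so has an eigenvalue $a_g$ there. The operator $(Tg-a_g)T$ comes from $\D(G)$ and has smaller rank than $T$. Hence it is zero, and $T(g.e)=a_ge$. The vectors $g.e$ span a dense subspace, so $T(\pi)=\C e$. Now take $e':=\eta_0^\vee.u'$ for any $u'\in\pi^\vee$ with $\la e,u'\ra=1$.
\end{proof}

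\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{disj}]
There is nothing to prove if $\B_1$ or $\B_2$ is zero, so fix nonzero $\lambda\in\B_1$ and $\mu_0\in\B_2$. Take $\eta_0,e,e'$ as in Lemma \ref{rank}. Replacing $\eta_0$ by $\eta_0g$ replaces $e'$ by $g^{-1}.e'$. By irreducibility, we may therefore assume that $\mu_0(e',v_0)\neq0$ for some $v_0\in\omega_2$.

Since $\eta_0^\vee.u'=\la e,u'\ra\,e'$, we have $\eta_0.\mu_{v_0}=\mu(e',v_0)\,e$ for every $\mu\in\B_2$. Thus
\begin{equation}\label{prod}
c_{\lambda,\mu}(g\eta_0,v,v_0)=\lambda(g.e,v)\,\mu(e',v_0),\qquad g\in G,\ v\in\omega_1.
\end{equation}
For $\mu=\mu_0$ this is not identically zero, again by irreducibility. Proposition \ref{disj} follows.

Now assume \eqref{sym}, and put
\[
w:=\sigma(\eta_0)^\vee.\lambda_{\sigma_2(v_0)}\in\pi^\vee.
\]
This vector does not depend on $\mu$. Apply \eqref{sym} to the left side of \eqref{prod}. As $\sigma(g\eta_0)=\sigma(\eta_0)\sigma(g)$, the second formulas in \eqref{trans} and \eqref{form} give
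\begin{equation}\label{key}
\lambda(g.e,v)\,\mu(e',v_0)=\mu\bigl(\sigma(g)^{-1}.w,\,\sigma_1(v)\bigr)
\end{equation}
for all $\mu\in\B_2$, $g\in G$ and $v\in\omega_1$. Taking $\mu=\mu_0$, we see that $w\neq0$. If $\mu(e',v_0)=0$, then \eqref{key} says that $\mu$ vanishes on $G.w\times\omega_2$, and so $\mu=0$. Hence $\mu\mapsto\mu(e',v_0)$ embeds $\B_2$ in $\C$.

Finally, $(\eta,v_1,v_2)\mapsto(\eta^\vee,v_2,v_1)$ matches the invariant forms for $(\omega_1,\omega_2)$ with those for $(\omega_2,\omega_1)$, and $\sigma(\eta^\vee)=\sigma(\eta)^\vee$. So the hypothesis still holds when the indices $1$ and $2$ are exchanged. The same argument, applied to $\pi^\vee$, then embeds $\B_1$ in $\C$.
\end{proof}

\section{Proof of Theorem \ref{asai}}

In this section a generalized function is a continuous linear functional on compactly supported smooth densities, where smooth means locally constant if $\rk$ is non-archimedean. No growth condition is imposed. Generalized functions can be pulled back along submersions, and all substitutions below are meant in this sense. Put $V:=\rk^{n\times1}\times\rk^{1\times n}$, and write $X^t$ for the transpose of $X$.

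We quote the following theorem of Aizenbud--Gourevitch--Rallis--Schiffmann, Aizenbud--Gourevitch and Sun--Zhu.

\begin{prp}\label{lie}
If a generalized function $F$ on $\gl_n(\rk)\times V$ satisfies
\begin{equation}\label{conj}
F(hXh^{-1},hu,vh^{-1})=F(X,u,v)\quad\text{for all }h\in\GL_n(\rk),
\end{equation}
then
\begin{equation}\label{tr}
F(X,u,v)=F(X^t,v^t,u^t).
\end{equation}
\end{prp}

For non-archimedean $\rk$ this is proved in \cite[Sections 2 and 3]{AGRS}. For archimedean $\rk$ the tempered case is \cite[Theorem 3.1.1]{AG}, since the center of $\gl_n(\rk)$ is a factor with trivial action; see also \cite{SZ2}. Temperedness is removed by \cite[Theorem 2.2.5]{AG}.

We transfer this result to $\GL_n(\rk')$ by explicit charts. They are a form of the Cayley transforms used by Kemarsky \cite{Ke} for a related statement on $\GL_n(\C)/\GL_n(\mathbb R)$. The cut-off by a determinant is borrowed from \cite[Proposition 2.1]{AGRS}.

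\begin{prp}\label{group}
If a generalized function $f$ on $\GL_n(\rk')\times V$ satisfies
\[
f(h_1gh_2^{-1},h_1u,vh_2^{-1})=f(g,u,v)\quad\text{for all }h_1,h_2\in\GL_n(\rk),
\]
then $f(g,u,v)=f(g^t,v^t,u^t)$.
\end{prp}

\begin{proof}
Write $\rk'=\rk(\tau)$ with $\tau^2\in\rk$, and $g=A+\tau B$ with $A,B\in\gl_n(\rk)$. Let $M\subset\GL_n(\rk')$ be the open set where $A$ is invertible. It is stable under transposition and under both translation actions of $\GL_n(\rk)$. Put $\Omega:=\{X\in\gl_n(\rk)\mid\det(1+\tau X)\neq0\}$. We have an isomorphism of manifolds
\[
M\times V\to\GL_n(\rk)\times\Omega\times V,\qquad(g,u,v)\mapsto(A,\,A^{-1}B,\,A^{-1}u,\,v).
\]
In these coordinates $h_1$ acts by left translation on the first factor alone. Hence
\[
f(g,u,v)=F(A^{-1}B,A^{-1}u,v)\quad\text{on }M\times V
\]
for a unique generalized function $F$ on $\Omega\times V$. The invariance under $h_2$ says that $F$ satisfies \eqref{conj}.

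For a compactly supported smooth function $\chi$ on $\rk'^{\times}$, the product $\chi(\det(1+\tau X))\,F$ extends by zero to $\gl_n(\rk)\times V$ and still satisfies \eqref{conj}. By Proposition \ref{lie} it satisfies \eqref{tr}. Since $\chi$ is arbitrary and determinants are unchanged by transposition, $F$ satisfies \eqref{tr} too. Therefore, on $M\times V$,
\begin{align*}
f(g^t,v^t,u^t)&=F\bigl((BA^{-1})^t,(vA^{-1})^t,u^t\bigr)\\
&=F(BA^{-1},u,vA^{-1})=F(A^{-1}B,A^{-1}u,v)=f(g,u,v).
\end{align*}
The third equality is \eqref{conj} with $h=A$. This substitution is allowed because integration over $h$ turns \eqref{conj} into an identity on $\GL_n(\rk)\times\Omega\times V$.

For $z\in\rk'^{\times}$, the generalized function $f(zg,u,v)$ satisfies the same hypothesis as $f$, so the conclusion for $f$ holds on $zM\times V$. It remains to see that the open sets $zM$ cover $\GL_n(\rk')$. If $g=A+\tau B$ is invertible, then the polynomial $\det(A+sB)$ is nonzero at $s=\tau$, and hence at some $s\in\rk$. For this $s$,
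\[
(1+s\tau^{-1})\,g=(A+sB)+\tau(B+s\tau^{-2}A)\in M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{asai}]
We use the same data as \cite{CSW}. Let $G=\GL_n(\rk')$ and $H_1=H_2=\GL_n(\rk)$. Let $\omega_1$ and $\omega_2$ be the spaces of Schwartz densities on $\rk^{n\times1}$ and $\rk^{1\times n}$, on which $h$ acts by push-forward under $u\mapsto hu$ and $v\mapsto vh^{-1}$. Let $\sigma$, $\sigma_1$ and $\sigma_2$ be given by transposition.

Let $c$ be an invariant form. In the archimedean case it is jointly continuous, since the three spaces are Fr\'echet. By the kernel theorem, its restriction to compactly supported densities is given by a unique generalized function on $G\times V$, to which Proposition \ref{group} applies. So \eqref{sym} holds for compactly supported densities, and by density it holds in general.

The map $\sigma'(g):=(g^t)^{-1}$ is a Chevalley automorphism (see \cite{GK} for the non-archimedean case and \cite[Theorem 2.4.2]{AGS} for the archimedean case). It preserves $\GL_n(\rk)$, and $\sigma_1$ is an isomorphism $\omega_1\cong\omega_2\circ\sigma'$. By Theorem \ref{crit}, $(G,\omega_1)$ is a Gelfand pair.

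Finally, fix a nontrivial unitary character $\psi$ of $\rk$. The Fourier transform $\widehat\nu(x)=\int\psi(xu)\,\mathrm d\nu(u)$ is a topological isomorphism from $\omega_1$ onto $\mathrm C^\varsigma(\rk^{1\times n})$, and $\widehat{h.\nu}(x)=\widehat\nu(xh)$. This proves the theorem.
\end{proof}

\end{document}
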